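\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fF}{\mathfrak F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
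\newcommand{\bs}{\mathbf s}
\newcommand{\br}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\newcommand{\IC}{\on{IC}}
\newcommand{\Ch}{\on{Ch}}
\newcommand{\Res}{\on{Res}}
\newcommand{\dt}{{\det}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Theta lifts and the graded Springer correspondence]{Theta lifts, lattice walks, and the Springer correspondence for graded classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nilpotent orbit and the local system that correspond, under the Fourier transform, to each character sheaf of full support for the stable gradings of orthogonal, symplectic and outer linear type. The order of the grading is arbitrary, and the result extends to the cuspidal series of unstable gradings. The answer is read off from a lattice walk attached to a simple module of a cyclotomic Hecke algebra at $q=-1$. The proof rests on a formula for the monodromy of a theta lift. The two conjectures of Chen, Vilonen and Xue on $(SL(N),SO(N))$ are the case of symmetric matrices and walks of at most three steps.
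\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

This paper is about Springer theory for cyclically graded classical Lie algebras. We begin with the general setting. Let $\theta$ be an automorphism of finite order of a complex reductive group $G$, let $K=G^\theta$, and let $\fg=\bigoplus\fg_i$ be the resulting grading. A \emph{nilpotent orbital complex} is a simple $K$-equivariant perverse sheaf $\IC(\cO,\cE)$ on the nilpotent cone of $\fg_{-1}$. Its Fourier transform is a \emph{character sheaf} on $\fg_1$, and the orbital complex is called \emph{thick} if this sheaf has full support. The basic problem is to decide which character sheaf belongs to which pair $(\cO,\cE)$.

For $(SL(N),SO(N))$, Chen, Vilonen and Xue \cite{CVX2} listed the character sheaves in terms of Hecke algebras at $q=-1$. They matched the orbits of order two with their Fourier transforms in \cite{CVX1,CVX}. In \cite{CVX} they constructed thick complexes of order three from intersections of quadrics and conjectured the matching for a family of these. For classical gradings of higher order, Vilonen and Xue \cite{VX1,VX2} constructed cuspidal character sheaves from the nearby cycles of \cite{GVX}. They are labelled by simple modules over Hecke algebras of the complex reflection groups $G(m,1,r)$. Liu, Tsai, Vilonen and Xue \cite{LTVX} proved that the list is complete; see also \cite{LVX,X}. These results describe the cuspidal character sheaves as a set. To our knowledge they do not give the pair $(\cO,\cE)$ attached to a given module.

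Our goal is to find this pair for gradings of every order. The gradings that we consider come from a single construction. Take a quadratic space $V$ graded modulo $m$, let $K$ be its group of graded isometries, and let $\fg_{\pm1}$ consist of the self-adjoint operators of degree $\pm1$. For $m=1$ these are the symmetric matrices of \cite{CVX}. As $m$ and $V$ vary we obtain all stable gradings of classical Lie algebras, apart from those involving triality and the inner Coxeter grading in type $A$.

We now describe the result. The character sheaves in question have two labels. The first is a point $d$ of the square with vertices $(\pm m/2,0)$ and $(0,\pm m/2)$. It records a cuspidal local system on a graded space $C(d)$, and $V=C(d)+r\delta$, where $\delta$ has dimension one in every degree. The second label is a multisegment, which records the Hecke module. Each of its segments has a length $n$ and a direction $\sigma=(\pm1,\pm1)$. A segment moves the point $d$ by $\sigma/2$. We allow extra segments of length zero, and at each step we use a segment for which $mn-d\cdot\sigma$ is largest. Let $d^j$ be the position after $j$ steps and $r_j$ the length of the $j$-th segment. The main result, Theorem \ref{main}, says that the nilpotent element $\xi$ attached to the character sheaf satisfies
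\begin{equation}
V/\ker\xi^j\;\cong\; C(d^j)+(r_{j+1}+r_{j+2}+\cdots)\,\delta
\end{equation}
as graded spaces, after a shift of degrees by $j/2$. This determines the orbit. The local system is given by the signs of the steps, see \eqref{signs}. In particular we obtain all thick complexes of the stable gradings together with their Fourier transforms (Corollary \ref{stable}). Conjectures 6.1 and 6.3 of \cite{CVX} follow as a special case (Corollary \ref{conj}).

The proof starts from an observation about \cite{CVX}. The covers of Terasoma \cite{T} used there are given by the square root of a resultant, and this square root is also the generic part of the kernel of a theta lift. Every nilpotent orbital complex occurs in an iterated theta lift. Theorem \ref{triangle} computes the monodromy of a lift as one eigenvalue becomes large. It implies that each lift contributes one segment. Each lift also moves Lusztig's cuspidal datum by one diagonal step, and this bounds the ranks of the powers of $\xi$ from below. A convexity argument shows that the walk above gives the optimal bound and that the bound is attained.

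Several ingredients come from elsewhere. Chains of moment maps and their Jordan blocks go back to Kraft and Procesi \cite{KP}; see \cite{NOZ} for symmetric pairs, and \cite{MQYZ} for theta lifts in ungraded Springer theory. Our defect is a graded form of the one in Lusztig's generalized Springer correspondence \cite{L}; compare the blocks of \cite{LY}. Theorem \ref{triangle} is an analogue of Kudla's filtration \cite{Ku}. The Hecke relations and their parameters are due to \cite{GVX,VX1,VX2}. We include short proofs of them in order to fix the normalizations. The new part is the matching itself.

We work with the full group of graded isometries. When a sheaf splits on restriction to $K^0$, we do not match the individual summands. We do not treat spin groups or exceptional groups, nor do we decompose the parabolic inductions of cuspidal sheaves.

Here is a plan of the paper. In \S\ref{spaces} we introduce the labels on both sides. In \S\ref{lifts} we study the supports of theta lifts, and in \S\ref{monodromy} their monodromy. In \S\ref{matching} we state and prove the main theorem. In \S\ref{examples} we give examples and deduce the conjectures of \cite{CVX}.

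\section{Graded quadratic spaces}\label{spaces}

In this section we set up the two sides of the correspondence. We attach a defect to every nilpotent pair and a local system to every aperiodic multisegment.

\subsection{The gradings}
Fix $m\geq1$ and put $h=m/2$. The two points of $P=\{0,h\}\subset\bR/m\bZ$ are called \emph{poles}. A \emph{graded quadratic space} is a finite dimensional complex vector space $V=\bigoplus_{i\in I_V}V_i$ with a non-degenerate symmetric form $\langle\,,\rangle$ such that $V_i\perp V_j$ unless $i+j=0$. Here $I_V$ is $\bZ/m\bZ$ or $(\frac12+\bZ)/m\bZ$, and we put $V_i=0$ for $i\notin I_V$. Such a space is determined by $I_V$ and the numbers $\dim V_i$. We write $V\geq W$ if $\dim V_i\geq\dim W_i$ for all $i$. The space $V+r\delta$ is obtained by adding $r$ to $\dim V_i$ for every $i\in I_V$.

Let $K=K(V)$ be the group of graded isometries, and let $\fg_{\pm1}=\fg_{\pm1}(V)$ be the spaces of self-adjoint operators of degree $\pm1$. They are dual under the trace form. For odd $m$ they belong to an outer grading of $\mathfrak{gl}(V)$ of order $2m$. For even $m$, multiply the form on $V_i\times V_{-i}$ by $\exp(\pi\sqrt{-1}\,i)$. Then they belong to a grading of order $m$ of $\mathfrak{so}(V)$ if $0\in I_V$, and of $\mathfrak{sp}(V)$ otherwise.

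Define $e(V),\nu(V)\in(\bZ/2)^P$ as follows: $e_p=1$ if and only if $p\in I_V$, and $\nu_p=\dim V_p$. Put $\one=(1,1)$. For $u\in(\bZ/2)^P$ we write $(-1)^u\in\{\pm1\}^P$, and we multiply such vectors coordinatewise. A dot denotes the scalar product on $\bR^P$. If $\eta\in(\bZ/2)^P$ is supported on $I_V$, then $\dt^\eta$ is the character $\prod_p\det(\,\cdot\,|V_p)^{\eta_p}$ of $K$.

Sheaves have complex coefficients and are taken in the classical topology. Complexes are equivariant and bounded above, with constructible cohomology. A \emph{constituent} of a complex is a composition factor of a perverse cohomology sheaf. Integration over $[Z/H]$ means direct image with compact supports followed by derived $H$-coinvariants. We ignore even shifts throughout.

Let $\fF$ be the Fourier--Sato transform \cite[\S3.7]{KS}, normalized to preserve perversity. By \cite[Theorem 5.5.5]{KS} it identifies the complexes supported on the nilpotent cone of $\fg_{-1}$ with the complexes on $\fg_1$ that have nilpotent singular support. We denote the latter category by $\Ch(V)$.

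\subsection{Nilpotent orbits and defects}
Let $\xi\in\fg_{-1}$ be nilpotent. A homogeneous Jordan block of length $l$ occupies the degrees $c+\frac{l-1}2,\dots,c-\frac{l-1}2$, and we call $c$ its \emph{centre}. The space $V$ is an orthogonal sum of blocks centred at poles and of pairs of dual blocks with centres $\pm c\notin P$. The orbit of $\xi$ is determined by the lengths and centres, or equivalently by the ranks of the $\xi^j$ on the $V_i$.

A Levi factor of the stabilizer is a product of general linear groups and of the orthogonal groups of the multiplicity spaces of the blocks centred at poles. So an irreducible equivariant local system $\eps$ on the orbit is a collection of signs $\eps_p(l)$. Here $\eps_p(l)$ is its value on the element that is $-1$ on a single block of centre $p$ and length $l$.

Let $l_1\geq\dots\geq l_b$ be the lengths of the blocks centred at $p$. The \emph{defect} $d=(d_0,d_h)$ of $(\cO,\eps)$ is defined by
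\begin{equation}\label{defect}
d_p=\sum_{i=1}^b(-1)^{i-1}\eps_p(l_i)+
\begin{cases}0&\text{if }p\in I_V,\\ (-1)^b/2&\text{if }p\notin I_V.\end{cases}
\end{equation}
Deleting two consecutive blocks with equal signs does not change $d_p$. In particular $d$ depends only on the signs of the blocks of odd multiplicity. If $p\notin I_V$, then $d_p\in\frac12+2\bZ$, and \eqref{defect} remains valid if we append a block of length $0$ with sign $+$.

Suppose that $p\in I_V$. A block centred at $p$ has odd dimension in degree $p$. A block centred at the other pole, or a dual pair, has even dimension there. Hence
\begin{equation}\label{parity}
d_p\equiv b\equiv\nu_p \pmod 2,\ \text{ and $\det(\,\cdot\,|V_p)$ changes exactly the signs at $p$.}
\end{equation}

Let $\Lambda=\{d\in(\frac12\bZ)^P\mid d_0+d_h\in h+\bZ\}$. For $d\in\Lambda$ let $C(d)$ be the space, indexed by $d_0+\bZ$, that is the sum of blocks centred at $p$ of the positive lengths among
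\[
2|d_p|-1,\ 2|d_p|-3,\ \dots\qquad(p\in P).
\]
Let $\cO_d$ be the corresponding orbit. Then $\dim C(d)=\lfloor d_0^2\rfloor+\lfloor d_h^2\rfloor$. Call $d$ \emph{normalized} if each $d_p$ lies in $\bZ$ or in $\frac12+2\bZ$. In that case let $\eps_d$ be the local system whose signs at $p$ alternate, starting with the sign of $d_p$ on the longest block. It has defect $d$.

\begin{lemma}\label{minimal}
If a pair $(\cO,\eps)$ on $V$ has defect $d$, then $V\geq C(d)$. If $V=C(d)$, then the pair is $(\cO_d,\eps_d)$.
\end{lemma}
\begin{proof}
Delete the blocks not centred at poles. Then delete consecutive blocks with equal signs for as long as possible. The remaining blocks at $p$ have alternating signs, so their lengths are distinct. By \eqref{defect} there are at least $\lfloor|d_p|\rfloor$ of them. This gives the inequality. In the case of equality nothing was deleted and the lengths are minimal, and then $d$ determines the signs.
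\end{proof}

A \emph{core} is a normalized point $d\in\Lambda$ of the square
\[
\Diamond=\{d\mid |d_0|+|d_h|\leq m/2\}=\{d\mid d\cdot\sigma\leq m/2\text{ for all }\sigma\in\{\pm1\}^P\}.
\]
For a core, $C(d)$ vanishes in the degrees $\pm d_0$, and these degrees separate the blocks at the two poles. So $\fg_{\pm1}(C(d))$ consists of nilpotent elements. All ranks are maximal on $\cO_d$, so this orbit is open. Its stabilizer is a product of groups $\{\pm1\}$, one for each block. We put
\[
\cC_d=\IC(\cO_d,\eps_d),\qquad \kappa=\big((-1)^{\lceil d_0\rceil},(-1)^{\lceil d_h\rceil}\big)=(-1)^{\nu(C(d))+e(C(d))+\one}.
\]

\subsection{The regular locus}\label{regular}
By the \emph{eigenvalues} of $x\in\fg_1$ we mean the non-zero eigenvalues of $x^m$ on $V_i$, with multiplicity. They do not depend on $i\in I_V$. The generalized eigenspaces of $x^m$ are graded and mutually orthogonal. Put $\cX(V)=[\fg_1/K]$, and let $\cY_n\subset\cX(n\delta)$ be the locus of invertible $x$.

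A point of $\cY_n$ gives a quadratic space $U_p$ for each pole. It is $V_p$ if $p\in I_V$, and otherwise it is $V_{p-1/2}$ with the form $\langle x\,\cdot,\cdot\rangle$. The functor $x\mapsto(U_0,x^m)$ identifies $\cY_n$ with the stack of invertible self-adjoint operators on $n$-dimensional quadratic spaces. Under this identification $U_h$ is $U_0$ with its form multiplied by $x^m$.

The \emph{orientation system} of a family of non-degenerate quadratic spaces is the rank one local system given by the determinant of the orthogonal group. Let $\omega_p$ be that of $U_p$, and put $\omega^u=\omega_0^{u_0}\omega_h^{u_h}$. We have $\cY_1=\bC^*\times B\mu_2$. On $\omega^u$ the group $\mu_2$ acts by $(-1)^{u_0+u_h}$ and the loop in $\bC^*$ acts by $(-1)^{u_h}$.

We shall use the following charts. Fix $x_1\in\cY_1$ and a quadratic space $U$ of dimension $n$. Let $B$ run over the self-adjoint operators on $U$ with spectrum in the sector $|\arg z|<\pi/m$. Then
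\begin{equation}\label{chart}
B\mapsto x_1\otimes B
\end{equation}
identifies this set, modulo $O(U)$, with an open part of $\cY_n$. The covectors at $x_1\otimes B$ are the $x_1^{-1}\otimes C$ with $C$ self-adjoint and $[B,C]=0$. So the chart preserves nilpotence of covectors.

Let $d$ be a core and $V=C(d)+r\delta$. Let $\fg_1^\circ\subset\fg_1$ and $\cY_r^\circ\subset\cY_r$ be the open sets where there are $r$ distinct eigenvalues. Then
\begin{equation}
[\fg_1^\circ/K]=\cX(C(d))\times\cY_r^\circ .
\end{equation}
The stack $\cY_r^\circ$ has no non-zero nilpotent covectors. Hence a character sheaf restricts on $\fg_1^\circ$ either to zero or to a shift of $\cB\boxtimes\cL$, with $\cB$ simple and $\cL$ an irreducible local system.

\subsection{Local systems attached to multisegments}\label{multi}
Let $H_n$ be the group algebra of the braid group of $n$ points in $\bC^*$, modulo the relations $(T-1)^2=0$ for the half twists $T$. This is the affine Hecke algebra at $q=-1$. Take a base point with $|a_1|<\dots<|a_n|$, and let $L_i$ rotate $a_i$ once around the origin. The Bernstein generators are $X_i=(-1)^{i-1}L_i$.

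A point of $\cY_r^\circ$ is a set of $r$ points $a_i\in\bC^*$, each carrying a quadratic line. Consider the finite cover on which $r_+$ points have the \emph{colour} $+$ and the other $r_-$ have the colour $-$. Given simple modules $D_\pm$ of $H_{r_\pm}$, form the following local system on this cover:
\begin{equation}\label{locsys}
(D_+\boxtimes D_-)\otimes\prod_{a\text{ of colour }+}\ \prod_{a'\text{ of colour }-}(a-a')^{1/2}\otimes\omega_- .
\end{equation}
Here $\omega_-$ is the orientation system of the sum of the lines of colour $-$. By Clifford theory the direct image $\cL(D_+,D_-)$ on $\cY_r^\circ$ is irreducible and determines $D_\pm$.

Fix a core $d$. A \emph{letter} is an element of $\{\pm1\}^P$. To the eigenvalue $z=\pm1$ of a Bernstein generator of colour $\chi$ we assign the letter $\kappa\,(\chi z,z)$. Two letters have the same colour if they are equal or opposite, and they are orthogonal otherwise. A word $w=(\rho_1,\dots,\rho_r)$ corresponds to elements $u_i\in(\bZ/2)^P$ by
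\begin{equation}\label{word}
\rho_i=(-1)^{i-1}\kappa\,(-1)^{u_i}.
\end{equation}
We say that $w$ \emph{occurs} in a local system on $\cY_r^\circ$ if $\omega^{u_1}\boxtimes\dots\boxtimes\omega^{u_r}$ is a subquotient of its restriction to $|a_1|<\dots<|a_r|$. By \eqref{locsys}, the words of $\cL(D_+,D_-)$ are the shuffles of a weight of $D_+$ with a weight of $D_-$.

The \emph{segment} $(\sigma,n)$ is the word $(\sigma,-\sigma,\sigma,\dots)$ of length $n$. A \emph{multisegment} is a multiset of segments of positive length. It is \emph{aperiodic} if it never contains both $(\sigma,n)$ and $(-\sigma,n)$. Let $\on{rk}_{n,\rho}(\fm)$ count the occurrences of the letter $\rho$ after the $n$-th place in the segments of $\fm$. We write $\fn\leq\fm$ if $\on{rk}_{n,\rho}(\fn)\leq\on{rk}_{n,\rho}(\fm)$ for all $n$ and $\rho$, with equality for $n=0$. This is the closure order on nilpotent representations of two disjoint cyclic quivers with two vertices each.

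The pairs $(D_+,D_-)$ on which all $X_i$ have eigenvalues $\pm1$ are classified by the aperiodic multisegments $\fm$; see \cite{A,AJL}. We write $\cL_\fm=\cL(D_+,D_-)$. We need three known facts.
\begin{enumerate}
\item[(H1)] Every word of $\cL_\fm$ is a shuffle of the segments of $\fm$.
\item[(H2)] There is a word $w_\fm$ of $\cL_\fm$ with the following property: if $w_\fm$ is a shuffle of the segments of $\fn$, then $\fn\leq\fm$.
\item[(H3)] Suppose that, among the segments of $\fm$ of length at least $n$, there are $b>0$ more starting with $\sigma$ than with $-\sigma$. Then $X_1$ has a Jordan block of size at least $b$ with the colour and eigenvalue of $\sigma$.
\end{enumerate}
Fact (H1) holds because the simple module is a subquotient of the module induced from its segments. For (H2), Deng and Du \cite{DD} give a word $w$ such that the representations with a composition series of type $w$ form the orbit closure of $\fm$. By Ariki's theorem \cite{A} this word is a weight of the simple module. Fact (H3) combines the branching rule of \cite{AJL} with \cite[\S9]{G}, which identifies the length of a crystal string with the size of the largest Jordan block.

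Finally, let $\cA(d,\fm)$ be the simple perverse sheaf on $\fg_1$ whose restriction to $\fg_1^\circ$ is a shift of $\fF\cC_d\boxtimes\cL_\fm$.

\section{Theta lifts and their supports}\label{lifts}

In this section we place every nilpotent orbital complex inside an iterated theta lift. We then show that each lift moves the defect by one diagonal step.

\subsection{Chains}
Let $I_{V'}=I_V+\frac12$. We write $e,\nu$ and $e',\nu'$ for the invariants of $V$ and $V'$, so that $e+e'=\one$. A map $t:V\to V'$ of degree $-\frac12$ gives $t^*t\in\fg_{-1}(V)$ and $tt^*\in\fg_{-1}(V')$. For a complex $\cG$ on $\fg_{-1}(V')$ with nilpotent support, its \emph{theta lift} is
\[
(\Theta_{V,V'}\cG)(\xi)=\int_{[\{t\,\mid\, t^*t=\xi\}/K(V')]}\cG(tt^*).
\]
It again has nilpotent support. We normalize it by a shift, depending only on $V$ and $V'$, which is fixed in \eqref{kernel}.

A \emph{chain} $\bV$ consists of spaces $V^0,\dots,V^k=0$ with $I_{V^j}=I_{V^0}+\frac j2$, and of twists $\eta^j\in(\bZ/2)^P$ supported on $I_{V^j}$, for $j<k$. Put $e^j=e(V^j)$ and $\nu^j=\nu(V^j)$. Define
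\[
M^k=\bC,\qquad M^{j-1}=\dt^{\eta^{j-1}}\otimes\Theta_{V^{j-1},V^j}M^j,\qquad M(\bV)=M^0 .
\]

\begin{lemma}\label{top}
On the support of $M(\bV)$ we have
\[
\on{rank}(\xi^j:V^0_{i+j/2}\to V^0_{i-j/2})\leq\dim V^j_i .
\]
The locus where equality holds for all $i,j$ is empty or a single orbit. On it, $M(\bV)$ is a shift of the local system
\begin{equation}\label{topsign}
\eps_p(l)=(-1)^{\eta^0_p+\dots+\eta^{l-1}_p}.
\end{equation}
Every pair $(\cO,\eps)$ with $\xi^k=0$ on $\cO$ arises in this way from a chain of length $k$, and $\IC(\cO,\eps)$ is then a constituent of $M(\bV)$.
\end{lemma}
\begin{proof}
If $t_j:V^{j-1}\to V^j$ are the integration variables, then $\xi^j=(t_j\cdots t_1)^*(t_j\cdots t_1)$. This gives the inequalities. In the case of equality, $t_j\cdots t_1$ identifies $V^j$ with $V^0/\ker\xi^j$, equipped with the form $\langle\xi^j\cdot,\cdot\rangle$. Conversely, these quotients and the projections between them satisfy the equations of a chain. So the fibre over $\xi$ is one free orbit of $\prod_{j\geq1}K(V^j)$.

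A block of length $l$ leaves a block of length $l-j$ with the same centre in $V^j$. Thus \eqref{topsign} follows from \eqref{parity}. If the centre is $p$, then $p\in I_{V^{l-1}}$. So $\eta^{l-1}_p$ can be chosen to produce either sign.
\end{proof}

\subsection{The defect of a lift}
We say that a defect \emph{occurs} in a complex if it is the defect of a local system appearing in a cohomology sheaf on some orbit.

\begin{lemma}\label{step}
Let $d'=d+\frac12(-1)^{\nu+\nu'+e'}$.
\begin{enumerate}
\item If $d$ occurs in $\Theta_{V,V'}\cG$, then $d'$ occurs in $\cG$.
\item Suppose that $d$ and $d'$ are normalized, $V=C(d)$ and $V'=C(d')$. Then the lift of the extension by zero of $\eps_{d'}$ is a shift of the extension by zero of $\eps_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $\tilde t=t+t^*$ on $V\oplus V'$ is self-adjoint of degree $-\frac12$. After doubling the degrees, the classification of \S\ref{spaces} applies to it with modulus $2m$. A block of $\tilde t$ centred at $p$ has odd length. It restricts to blocks of $t^*t$ and $tt^*$ centred at $p$ whose lengths differ by one. The odd length belongs to the space that has $p$ in its index set. The other block may be empty.

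(1) Suppose that $d$ occurs in the stalk at $\xi$, and let $Z$ be the stabilizer of $\xi$. The elements $-1$ of the orthogonal factors are central in a Levi factor of $Z$. The stalk decomposes under them, and the defect is constant on each summand. Choose $\eps$ in the top cohomology of a summand of defect $d$. Then the derived $Z$-coinvariants of the stalk tensored with $\eps$ are non-zero.

The group $Z\times K(V')$ has finitely many orbits on the fibre over $\xi$. So there are a point $t$, with stabilizer $Z_t$, and a character $\eps'$ in the stalk of $\cG$ at $tt^*$, such that $H_*(BZ_t,\eps\eps')\neq0$. Hence $\eps\eps'$ is trivial on the centre of a Levi factor of $Z_t$. This means that $\eps$ and $\eps'$ agree on every block of $\tilde t$ that is centred at a pole and has odd multiplicity. Here an empty block has sign $+$.

Delete the dual pairs of blocks of $\tilde t$, and delete pairs of equal blocks for as long as possible. This changes neither defect. Let $b$ blocks remain at $p$, so that $b\equiv\nu_p+\nu'_p$. In decreasing order they give the same sequence of signs on both sides. By \eqref{defect}, the defect at $p$ of the space without the index $p$ exceeds that of the other space by $(-1)^b/2$. This is the assertion.

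(2) By (1) and Lemma \ref{minimal}, only $(\cO_d,\eps_d)$ can appear in the lift. Suppose that $(t^*t,tt^*)\in\cO_d\times\cO_{d'}$. Both orbits have only blocks of multiplicity one centred at poles, so $\tilde t$ has no dual pairs. Since $|d'_p|=|d_p|\pm\frac12$, there is exactly one way to match the blocks, namely in decreasing order of length. Thus these $t$ form a single orbit.

The groups $Z$ and $Z_t$ have unipotent identity components, and $\pi_0(Z_t)\to\pi_0(Z)$ is onto. So the stalk is one-dimensional, provided that $\eps_{d'}$ is $+$ on any block matched with an empty block. Such a block is the last of $b=|d'_p|$ blocks at a pole $p\in I_{V'}$ with $|d_p|=b-\frac12$. From $d_p=d'_p+(-1)^b/2$ we see that $d'_p$ has sign $(-1)^{b-1}$. The signs alternate, so the last one is $+$.
\end{proof}

For a chain $\bV$ and $1\leq j\leq k$ put
\begin{equation}\label{uj}
u(j)=\eta^0+\dots+\eta^{j-1}+\nu^0+\nu^{j-1}+\nu^j+(j-1)\one .
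\end{equation}
If $V^0=C(d)$ for a core $d$, we call the letters $\kappa\,(-1)^{u(j)}$ the \emph{steps} of the chain.

\begin{prop}\label{walk}
Let $d$ be a core, let $\sigma_1,\dots,\sigma_k$ be letters, and put $d^j=d+\frac12(\sigma_1+\dots+\sigma_j)$.
\begin{enumerate}
\item Let $\bW$ be a chain with $W^0=C(d)$ and steps $\sigma_j$. If $d$ occurs in $M(\bW)$, then $W^j\geq C(d^j)$ for all $j$.
\item If $C(d^k)=0$, there is a chain $\bW$ with $W^j=C(d^j)$ and steps $\sigma_j$. The restriction of $M(\bW)$ to $\cO_d$ is a shift of $\eps_d$.
\end{enumerate}
\end{prop}
\begin{proof}
Given a chain, define $c^0=d$ and
\[
c^j=(-1)^{\eta^{j-1}}c^{j-1}+\tfrac12(-1)^{\nu^{j-1}+\nu^j+e^j},\qquad
\tilde c^j=(-1)^{\eta^0+\dots+\eta^{j-1}}c^j .
\]
Since $e^j=e^1+(j-1)\one$ and $\kappa=(-1)^{\nu^0+e^1}$, we have $\tilde c^j-\tilde c^{j-1}=\frac12\kappa\,(-1)^{u(j)}$.

In (1) this gives $\tilde c^j=d^j$. By \eqref{parity} and Lemma \ref{step}(1), the defect $c^j$ occurs in $M^j$. Now apply Lemma \ref{minimal}, noting that $C(c^j)=C(\tilde c^j)$.

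For (2) we choose the twists inductively, so that $c^j$ is normalized and $\tilde c^j=d^j$. If $p\in I_{W^{j-1}}$, we choose $\eta^{j-1}_p$ to give the required step. Then $c^j_p\in\frac12+2\bZ$, because $c^{j-1}_p\equiv\nu^{j-1}_p$. If $p\notin I_{W^{j-1}}$, then $c^{j-1}_p\in\frac12+2\bZ$, and the recursion gives $c^j_p\equiv\nu^j_p\equiv d^j_p$ modulo $2$. The two integers adjacent to $d_p^{j-1}$ have different parities, so $\tilde c^j_p=d^j_p$. The last assertion follows from Lemma \ref{step}(2) by descending induction on $j$.
\end{proof}

\section{Monodromy of theta lifts}\label{monodromy}

In this section we compute the words that occur in the Fourier transform of $M(\bV)$. We write $\Theta$ also for the functor $\fF\Theta\fF^{-1}:\Ch(V')\to\Ch(V)$.

A covector in the singular support of $\cF\in\Ch(V)$ at $x$ is nilpotent and commutes with $x$. It is therefore orthogonal to every polynomial in $x$. By \cite[Proposition 5.4.5]{KS},
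\begin{equation}\label{flow}
\begin{gathered}
\text{$\cF$ is locally constant along the flow of any locally defined}\\
\text{vector field whose value at each $x$ is a polynomial in $x$.}
\end{gathered}
\end{equation}
For example, we may rescale a spectral summand of $x$ as long as its eigenvalues avoid the others.

The direct sum map $\cX(V-n\delta)\times\cY_n\to\cX(V)$ is \'etale at the pairs $(x_0,x_1)$ without common eigenvalues. Let $\Omega$ be the open set where $zx_0$ and $x_1$ have no common eigenvalue for any $0\leq z\leq1$. By \eqref{flow}, the pull-back of $\cF$ to $\Omega$ extends uniquely to a complex $\Res_n\cF$ on $\cX(V-n\delta)\times\cY_n$ that is conic in $x_0$. This is the specialization along $x_0=0$. So $\Res_n$ is $t$-exact, and it preserves nilpotence of the singular support. We put $\Res_n=0$ unless $V\geq n\delta$.

The complex $\Res_1\cF$ is locally constant along $\cY_1$. Let $E_u\cF\in\Ch(V-\delta)$ be the generalized eigenspace of its fibre for the character $\omega^u$ of $\pi_1(\cY_1)$. The functor $E_u$ is $t$-exact up to a shift, and
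\begin{equation}\label{twist}
E_u(\dt^\eta\otimes\cF)=\dt^\eta\otimes E_{u+\eta}\cF .
\end{equation}

Let $\cY'_n$ denote $\cY_n$ for the index set $I_{V'}$. There is an equivalence $\iota:\cY_1\to\cY'_1$ that keeps the space and the operator $x_1$, raises degrees by $\frac12$, and replaces the form by $\langle x_1\cdot,\cdot\rangle$. It preserves both quadratic lines $U_p$, so $\iota^*\omega^u=\omega^u$.

\begin{thm}\label{triangle}
Let $V\geq\delta$ and $\cF\in\Ch(V')$. There is a distinguished triangle $\cF_0\to\Res_1\Theta_{V,V'}\cF\to\cF_1\to$ on $\cX(V-\delta)\times\cY_1$, where
\begin{align*}
\cF_0&=\Theta_{V-\delta,V'}(\dt^{e'}\otimes\cF)\boxtimes\omega^{\nu'},\\
\cF_1&=\dt^{e}\otimes\Theta_{V-\delta,V'-\delta}(\dt^{e'}\otimes\iota^*\Res_1\cF)\otimes\omega^{\nu+\nu'+\one}[-1].
\end{align*}
\end{thm}

\subsection{The kernel}
For a complex vector bundle $\pi$ of rank $b$ with a quadratic form $Q$, put $\gamma_Q=\pi_!\bC_{\{\on{Re}Q\leq0\}}[b]$. If $Q$ is non-degenerate, this is its orientation system. We also have $\gamma_{Q\oplus Q'}=\gamma_Q\otimes\gamma_{Q'}$. Indeed, rescaling one summand fibres the complement of $\{\on{Re}Q\leq0,\ \on{Re}Q'\leq0\}$ in $\{\on{Re}(Q+Q')\leq0\}$ into half-open intervals. These have no cohomology with compact supports.

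For $x\in\fg_1(V)$ and $y\in\fg_1(V')$, let $\gamma(x,y)$ be attached to the quadratic form
\[
Q_{x,y}(t)=\on{tr}(x\,t^*t)-\on{tr}(y\,tt^*).
\]
Up to the sign of $y$ and a shift, $\gamma$ is the Fourier transform of the direct image with compact supports of $\bC$ under $t\mapsto(t^*t,tt^*)$. By \cite[Propositions 3.7.13--3.7.15]{KS} we can therefore normalize $\Theta$ so that
\begin{equation}\label{kernel}
(\Theta\cF)(x)=\int_{y\in\cX(V')}\gamma(x,y)\otimes\cF(y).
\end{equation}

The radical of $Q_{x,y}$ is $\{t\mid tx=yt\}$. Suppose that $x\in\cY_n$ and $y=0$. The form pairs $\on{Hom}(V_{i+1/2},V'_i)$ with $\on{Hom}(V_{-i+1/2},V'_{-i})$. So it is the sum of a hyperbolic form and of the spaces $U_p\otimes V'_p$. Hence
\begin{equation}\label{cross}
\gamma(x,0)=\omega^{\nu'}\boxtimes\dt^{ne'}.
\end{equation}
The same holds with the two spaces interchanged.

\subsection{Integration along a ray}
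For $x_1\in\cY_1$ with eigenvalue $a$, let $R=[1,\infty)\,a$.

\begin{lemma}\label{ray}
Let $\cH$ be a complex on $\cY'_n$ with nilpotent singular support. Let $J(x_1)$ be the integral of $\gamma(x_1,\cdot)\otimes\cH$ over the locus where all $n$ eigenvalues lie on $R$. Then $J\cong\iota^*\cH[-1]$ if $n=1$, and $J=0$ if $n\geq2$.
\end{lemma}
\begin{proof}
Use the chart $y=\iota(x_1)\otimes B$ of \eqref{chart}. The locus is given by the condition that $B$ has spectrum in $[1,\infty)$. Write $t=x_1^{-1}\otimes b_i$ in degree $i$, with $b_i\in U$. Then
\begin{equation}\label{pencil}
Q_{x_1,y}=\sum_i\langle b_i,b_{1-i}\rangle-\sum_i\langle Bb_i,b_{-i}\rangle\;\cong\;\bigoplus_{\zeta^m=1}\langle(\zeta-B)\,\cdot,\cdot\rangle ,
\end{equation}
where we have diagonalized the cyclic shift. This expression does not depend on $x_1$.

Let $n=1$. The form has rank $m$ for $B>1$ and rank $m-1$ for $B=1$. The open ray and its end point each contribute a line in degree $1$ to the integral of $\gamma$ over $[1,\infty)$. The group $O(U)=\mu_2$ acts on these lines by $(-1)^m$ and $(-1)^{m-1}$, so together they form its regular representation. Since $\cH$ is constant along the ray, we obtain $J\cong\iota^*\cH[-1]$.

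Let $n\geq2$ and put $A=B-1$. The summands of \eqref{pencil} with $\zeta\neq1$ are non-degenerate on the chart, and we absorb their orientation systems into $\cH$. The chart is star-shaped about $A=0$. By \eqref{flow}, $\cH$ extends to a conic complex on all self-adjoint $A$, which is the Fourier transform of a complex with nilpotent support. The complex $\gamma_1$ attached to $-\langle A\,\cdot,\cdot\rangle$ is the Fourier transform of a complex supported in rank at most $1$. Since $n\geq2$, a non-zero scalar is not the sum of a nilpotent operator and an operator of rank at most $1$. So the Fourier transform of $\gamma_1\otimes\cH$ vanishes at the non-zero scalars. That is,
\[
H^*_c(\{\on{Re}\on{tr}A\geq0\},\gamma_1\otimes\cH)=0 .
\]

It remains to see that the part of this half-space where the spectrum is not contained in $[0,\infty)$ contributes nothing. Stratify it by the number of non-real eigenvalues of $A$ and, if there are none, by the number of negative ones. On a stratum of the first kind, translate the non-real eigenvalues by a common real number. On a stratum of the second kind, multiply the negative eigenvalues by a common positive number. In both cases the inequality on the trace cuts each orbit down to a half-open interval, and the stratum is the product of this interval with its part where $\on{Re}\on{tr}A=0$. The complex $\cH$ is constant along the intervals by \eqref{flow}. So is $\gamma_1$, because the moving summand of $A$ stays invertible. Hence these strata contribute zero.
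\end{proof}

We shall apply the lemma to $\cH=\Res_n\cF$, which has a parameter in $\cX(V'-n\delta)$. The proof for $n=1$ is unchanged. For $n\geq2$ we fix the parameter. The restricted complex still has nilpotent singular support by \cite[Corollary 6.4.4]{KS}, since nilpotence is a closed condition.

\subsection{Proof of Theorem \ref{triangle}}
It suffices to construct the triangle over $\Omega$. There $x=x_0\oplus x_1$, and $x_0$ has no eigenvalue on $R$. Stratify the domain of \eqref{kernel} by the number $n$ of eigenvalues of $y$ on $R$. The stratum $n=0$ is open. On the $n$-th stratum we have $y=y_0\oplus y_1$, where $y_1\in\cY'_n$ has all its eigenvalues on $R$ and $y_0$ has none there.

The complement of $R$ is star-shaped about $0$, so $\cF(y)=\Res_n\cF(y_0,y_1)$. The form $Q_{x,y}$ is the sum of the four forms $Q_{x_a,y_b}$. The two mixed ones are non-degenerate, and they remain so as $x_0$ and $y_0$ shrink to $0$. By \eqref{cross},
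\[
\gamma(x,y)=\gamma(x_0,y_0)\otimes\gamma(x_1,y_1)\otimes\omega^{\nu'+ne'}(x_1)\otimes\dt^{e'}(y_0)\otimes\omega^{\nu+e}(y_1)\otimes\dt^{ne}(x_0).
\]
Integrate over $y_1$ first. By Lemma \ref{ray}, the strata with $n\geq2$ contribute zero. The strata $n=0$ and $n=1$ give the integrals that define $\cF_0$ and $\cF_1$, except that $y_0$ is required to have no eigenvalue on $R$.

This requirement can be dropped. Consider the locus where $y_0$ has exactly $b\geq1$ eigenvalues on $R$. Rescaling the corresponding summand exhibits this locus as a product with $[1,\infty)$. The integrand is constant along this half-line, by \eqref{flow} and because $x_0$ has no eigenvalue on $R$. So the locus contributes zero. This proves the theorem. \qed

\subsection{The words of a chain}
For $1\leq j\leq k$, define the chain $\partial_j\bV$ as follows. Subtract $\delta$ from $V^0,\dots,V^{j-1}$. Then add $e^0$ to $\eta^0$, add $e^{j-1}$ to $\eta^{j-1}$, and, if $j<k$, add $e^j$ to $\eta^j$. For $j=1$ the first two additions cancel. We put $M(\partial_j\bV)=0$ if a dimension becomes negative. The operations $\partial_j$ commute. Substituting in \eqref{uj} and using $e^{i-1}+e^i=\one$, we find that
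\begin{equation}\label{change}
\partial_j\text{ fixes $u(j)$ and adds $\one$ to $u(i)$ for every $i\neq j$.}
\end{equation}

Apply Theorem \ref{triangle} and \eqref{twist} successively along the chain. Taking the term $\cF_1$ at the first $j-1$ lifts and the term $\cF_0$ at the next one, we see that
\begin{equation}\label{leibniz}
\Res_1\fF M(\bV)\text{ is an iterated extension of the }\fF M(\partial_j\bV)\boxtimes\omega^{u(j)}[1-j].
\end{equation}

Now let $d$ be a core and $V^0=C(d)+r\delta$. For a word $w$ as in \eqref{word} put $E_w=E_{u_1}\cdots E_{u_r}$. For non-negative integers $\br=(r_1,\dots,r_k)$ with sum $r$, put $\partial^\br=\partial_1^{r_1}\cdots\partial_k^{r_k}$. By \eqref{change} the steps of $\partial^\br\bV$ are
\begin{equation}\label{sigma}
\sigma_j=(-1)^{r+r_j}\kappa\,(-1)^{u(j)} .
\end{equation}

\begin{prop}\label{shuffle}
The complex $E_w\fF M(\bV)$ is a finite iterated extension of the complexes
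\[
\fF M(\partial^\br\bV)\Big[\sum_j(1-j)r_j\Big].
\]
There is one term for each $\br$ and each way of writing $w$ as a shuffle of the possibly empty segments $(\sigma_j,r_j)$.
\end{prop}
\begin{proof}
Iterate \eqref{leibniz}. When $i$ eigenvalues remain, the operation $\partial_j$ produces the $i$-th letter $(-1)^{i-1}\kappa\,(-1)^{u(j)}$, where $u(j)$ refers to the current chain. By \eqref{change}, this letter changes sign after an application of $\partial_j$ and is unchanged by the other operations. For $i=0$ it equals $-\sigma_j$. So the letters produced by $\partial_j$, read from left to right, form the segment $(\sigma_j,r_j)$.
\end{proof}

\subsection{The Hecke relations}
\begin{prop}\label{hecke}
A character sheaf whose restriction to $\fg_1^\circ$ is a shift of $\fF\cC_d\boxtimes\cL$, with $\cL\neq0$, is $\cA(d,\fm)$ for a unique aperiodic $\fm$.
\end{prop}
\begin{proof}
The intersection complex of $\cL$ on $\cY_r$ has nilpotent singular support. Near a collision of two eigenvalues use the chart \eqref{chart} with $n=2$. In an isotropic basis, the traceless part of $B$ is $\left(\begin{smallmatrix}0&z_1\\z_2&0\end{smallmatrix}\right)$. We obtain a perverse sheaf on $\bC^2$, constructible for the coordinate axes, whose singular support does not contain the cotangent space at $0$. Let $\tau_i$ be the monodromy around $z_i=0$. By \cite{GGM}, the product $(\tau_1-1)(\tau_2-1)$ factors through the vanishing cycles at $0$, so it is zero.

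The unit eigenvectors are constant multiples of $((z_1/z_2)^{1/4},\pm(z_2/z_1)^{1/4})$. Hence $\{\tau_1,\tau_2\}=\{g_1T,g_2T\}$, where $T$ is the half twist and $g_i$ is $-1$ on the $i$-th eigenline. Define the colour of a point by the action of the corresponding $g_i$. If the two colours equal $\chi$, the relation reads $(\chi T-1)^2=0$. If they differ, then $\tau_2=-\tau_1$, and it reads $T^2=-1$.

Remove the two rank one factors of \eqref{locsys}. The monodromy around a collision of different colours becomes trivial, and the remaining half twists satisfy $(T-1)^2=0$. So $\cL=\cL(D_+,D_-)$. Finally, Lemma \ref{top} and \eqref{leibniz} show that the $X_i$ have eigenvalues $\pm1$.
\end{proof}

\section{The matching}\label{matching}

In this section we determine the Fourier transforms of the sheaves $\cA(d,\fm)$. Fix a core $d$ and put $V=C(d)+r\delta$. Call an aperiodic multisegment $\fm$ of total length $r$ \emph{admissible} if
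\begin{equation}\label{adm}
d+\frac12\sum_{(\sigma,n')\in\fm,\ n'\geq n}\sigma\ \in\ \Diamond\qquad\text{for all }n\geq1 .
\end{equation}

The \emph{gain} of a segment $(\sigma,n)$ at a point $c\in\Lambda$ is
\[
mn-c\cdot\sigma-\tfrac12=mn+|c|^2-|c+\sigma/2|^2 .
\]
The \emph{walk} of an admissible $\fm$ is the sequence $\bs=((\sigma_j,r_j))_{1\leq j\leq k}$ defined as follows. Start at $d^0=d$. At $d^{j-1}$, consider the unused segments of $\fm$ together with the four empty segments $(\sigma,0)$, which are always available. If none has positive gain, stop. Otherwise let $(\sigma_j,r_j)$ be one of largest gain, and put $d^j=d^{j-1}+\sigma_j/2$. Ties may be broken arbitrarily.

\begin{thm}\label{main}
Let $d$ be a core.
\begin{enumerate}
\item Let $\fm$ be admissible. There is a nilpotent orbit $\cO\subset\fg_{-1}(V)$ on which
\begin{equation}\label{ranks}
\on{rank}(\xi^j:V_{i+j/2}\to V_{i-j/2})=\dim C(d^j)_i+r_{j+1}+\dots+r_k
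\end{equation}
for $0\leq j\leq k$ and $i\in I_V+\frac j2$. Define a local system on $\cO$ by
\begin{equation}\label{signs}
\eps_p(l)=\sigma_{l,p}\,(-1)^{d^{l-1}_p+(l-1)r+r_{l+1}+\dots+r_k}.
\end{equation}
Then $\fF\,\IC(\cO,\eps)\cong\cA(d,\fm)$.
\item Every character sheaf whose restriction to $\fg_1^\circ$ is a shift of $\fF\cC_d\boxtimes\cL$, with $\cL\neq0$, is $\cA(d,\fm)$ for a unique admissible $\fm$.
\end{enumerate}
\end{thm}

In \eqref{signs}, the number $d_p^{l-1}$ is an integer whenever there is a block of length $l$ centred at $p$.

\subsection{A convexity lemma}
We first describe the walk. Fix a colour and a letter $\sigma$ of that colour. Write the segments of this colour as $(t,n)$, meaning $(t\sigma,n)$ with $t=\pm1$, and put $\alpha=c\cdot\sigma$ at the current point $c$. Steps of the other colour do not change $\alpha$. The step $(t,n)$ replaces $\alpha$ by $\alpha+t$ and has gain $mn-t\alpha-\frac12$.

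Suppose that the segments of this colour have so far been used in decreasing order of length, and let $(t,n)$ be the longest unused one. Segments of equal length have the same $t$. So \eqref{adm} gives $|\alpha|\leq m/2$ and $|\alpha+t|\leq m/2$. The gain of $(t,n)$ is therefore at least $mn-\frac{m-1}2>0$. The gain of any shorter segment, empty or not, is at most $mn-\frac{m+1}2$. When no segment is left, the best gain is $|\alpha|-\frac12$. We conclude that
\begin{equation}\label{shape}
\begin{gathered}
\text{in each colour the walk uses the segments in decreasing order of length,}\\
\text{and then empty segments move $\alpha$ towards $0$ until $|\alpha|\leq\tfrac12$.}
\end{gathered}
\end{equation}
Throughout we have $|\alpha|\leq m/2$, and the gains of each colour decrease. Hence the gains of the whole walk satisfy $g_1\geq\dots\geq g_k>0$, and $C(d^k)=0$.

For any sequence $\bs'=((\sigma'_j,r'_j))_{1\leq j\leq k}$ of possibly empty segments of total length $r$, put
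\[
N_j(\bs')=\dim C\big(d+\tfrac12(\sigma'_1+\dots+\sigma'_j)\big)+m(r'_{j+1}+\dots+r'_k).
\]

\begin{lemma}\label{convex}
Suppose that the non-empty segments of $\bs'$ form a multisegment $\fn\leq\fm$. Then $N_j(\bs')\geq N_j(\bs)$ for all $j$. If equality holds for all $j$, and $\sigma'_j=\pm\sigma_j$ for all $j$, then $\bs'=\bs$.
\end{lemma}
\begin{proof}
By the formula for $\dim C$, the sum of $N_j(\bs')$ and the first $j$ gains of $\bs'$ does not depend on $\bs'$. So we must compare gains.

Fix a colour. Let $(t_i,n_i)$, $1\leq i\leq b$, be the steps of $\bs$ of this colour. Let $\alpha_a$ be the position and $G_a$ the total gain after $a$ of these steps. Then
\[
G_a=m(n_1+\dots+n_a)-\tfrac12(\alpha_a^2-\alpha_0^2).
\]
We use primes for the same data of $\bs'$. If $a>b$, then $G'_a\leq G_b$. This is because the $b$ steps use all letters of this colour, and $|\alpha_b|$ is minimal in $\alpha_0+\bZ$. For $1\leq a\leq b$ we claim that
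\begin{equation}\label{gap}
G'_a\leq G_a-\tfrac12(\alpha'_a-\alpha_a)^2 .
\end{equation}

Put $\phi(t,n)=m(n-n_a)-(t-t_a)\alpha_a$ and $\phi^+=\max(\phi,0)$. Expanding the square gives
\[
G'_a-G_a+\tfrac12(\alpha'_a-\alpha_a)^2=\sum_{i\leq a}\phi(t'_i,n'_i)-\sum_{i\leq a}\phi(t_i,n_i).
\]
Since $|\alpha_a|\leq m/2$, we have
\begin{equation}\label{mono}
\phi(t,n)\geq\phi(t',n')\qquad\text{whenever }n>n'.
\end{equation}
Moreover $\phi(t_a,n_a)=0$, and all steps of this colour and of length $n_a$ have the sign $t_a$. So $\phi(t_i,n_i)\geq0$ for $i\leq a$, and $\phi(t_i,n_i)\leq0$ for $i>a$. Also $\phi(\pm1,0)\leq0$. For $n_a>0$ this follows from \eqref{mono}, and for $n_a=0$ it follows from $t_a\alpha_a\leq0$, which is part of \eqref{shape}.

Let $\Phi(\fn)$ be the sum of $\phi^+$ over the segments of $\fn$ of this colour. We have shown that
\[
\sum_{i\leq a}\phi(t_i,n_i)=\Phi(\fm),\qquad \sum_{i\leq a}\phi(t'_i,n'_i)\leq\Phi(\fn).
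\]
Now $\phi^+(t,n)=\sum_{l=1}^n\min(m,\phi^+(t,l))$. Thus $\Phi$ gives a letter $\rho=\pm1$ in the $l$-th place of a segment the weight $\min(m,\phi^+((-1)^{l-1}\rho,l))$. This weight is non-negative, and it increases weakly with $l$ by \eqref{mono}. So $\Phi$ is a non-negative combination of the functions $\on{rk}_{l,\rho}$. Hence $\Phi(\fn)\leq\Phi(\fm)$, which proves \eqref{gap}.

Adding the two colours, the first $j$ gains of $\bs'$ have a sum bounded by a sum of at most $j$ of the numbers $g_i$. This is at most $g_1+\dots+g_j$, which proves the inequality. If the colours of $\bs'$ and $\bs$ agree and equality always holds, then \eqref{gap} shows that the two walks have the same positions. So $\sigma'_j=\sigma_j$, and the equalities $N_j(\bs')=N_j(\bs)$ give $r'_j=r_j$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}
Let $\cG$ be a complex on $\fg_{-1}(V)$ with nilpotent support. We say that $\cG$ \emph{carries} the word $w$ if $\eps_d$ appears in the restriction of $\fF^{-1}E_w\fF\cG$ to the open orbit $\cO_d$. By $t$-exactness, $\cG$ carries $w$ if and only if one of its constituents does.

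The functor $E_w$ depends only on the restriction to $\fg_1^\circ$. It sends $\cB\boxtimes\cL$ to $\cB$ tensored with the generalized $w$-eigenspace of $\cL$. So, by Proposition \ref{hecke}, a simple $\cG$ carries $w$ if and only if $\fF\cG=\cA(d,\fm')$ for some $\fm'$ such that $w$ occurs in $\cL_{\fm'}$.

Let $\bV'$ be any chain of length $k$ starting at $V$. Suppose that the term $\br'$ of Proposition \ref{shuffle} contributes $\eps_d$, and let $\bs'$ be the corresponding sequence of segments. By Proposition \ref{walk}(1),
\begin{equation}\label{lower}
\text{$w$ is a shuffle of $\bs'$, and $N_j(\bs')\leq\dim V'^{\,j}$ for all $j$.}
\end{equation}

Now let $\bW$ be the chain that Proposition \ref{walk}(2) attaches to the walk of $\fm$. Let $\bV$ be the chain with $\partial^\br\bV=\bW$. Then
\[
V^j=C(d^j)+(r_{j+1}+\dots+r_k)\delta,\qquad \dim V^j=N_j(\bs).
\]
By \eqref{sigma}, every sequence $\bs'$ arising from $\bV$ has $\sigma'_j=\pm\sigma_j$. Put $w=w_\fm$.

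We first show that $M(\bV)$ carries $w$. By \eqref{lower}, (H2) and Lemma \ref{convex}, only the terms with $\bs'=\bs$ can contribute $\eps_d$. There is at least one such term, by (H1). Each contributes one copy of $\eps_d$, by Proposition \ref{walk}(2). By Proposition \ref{shuffle} all these copies lie in degrees of the same parity. So they cannot cancel.

It follows that some constituent $\IC(\cO,\eps)$ of $M(\bV)$ carries $w$. Let $\bV'$ be a chain of length $k$ attached to $(\cO,\eps)$ by Lemma \ref{top}. Then $V'^{\,j}\leq V^j$, and $M(\bV')$ carries $w$. By \eqref{lower}, (H2) and Lemma \ref{convex}, there is a sequence $\bs'$ with
\[
\dim V^j=N_j(\bs)\leq N_j(\bs')\leq\dim V'^{\,j}.
\]
So $V'^{\,j}=V^j$, which is \eqref{ranks}.

By Lemma \ref{top}, $\eps$ is now given by \eqref{topsign}. Let $p\in I_{V^{l-1}}$. Modulo $2$ we have $\nu^l_p=0$ and $e^0_p=l$. Since $C(d)=V-r\delta$, this gives $\kappa_p=(-1)^{\nu^0_p+rl+l-1}$. Hence \eqref{uj} and \eqref{sigma} yield
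\[
\sigma_{l,p}=\eps_p(l)\,(-1)^{\nu^{l-1}_p+r_l+(l-1)r}.
\]
As $\nu_p^{l-1}\equiv d_p^{l-1}+r_l+\dots+r_k$, this is \eqref{signs}.

Finally, $\fF\,\IC(\cO,\eps)=\cA(d,\fm')$, where $w$ occurs in $\cL_{\fm'}$. By (H1) and (H2) we have $\fm'\leq\fm$. On the other hand, $M(\bV)$ carries $w_{\fm'}$. So \eqref{lower} and (H2) give a sequence $\bs'$ arising from $\bV$ whose multisegment satisfies $\fn\leq\fm'\leq\fm$, and with $N_j(\bs')\leq N_j(\bs)$. Lemma \ref{convex} gives $\bs'=\bs$. Thus $\fn=\fm$, and hence $\fm'=\fm$. \qed

\subsection{Proof of Theorem \ref{main}(2)}
We need a bound in rank one.

\begin{lemma}\label{bfunction}
Let $\cF\in\Ch(C(d)+\delta)$ be perverse, and let its restriction to $\fg_1^\circ$ be a shift of $\fF\cC_d\boxtimes\cL$. On each $\mu_2$-isotypic part $\cL_\chi$ of $\cL$, the minimal polynomial of the monodromy has degree at most $m$.
\end{lemma}
\begin{proof}
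We pass to regular holonomic $D$-modules. We claim that some character of $K(C(d))$ occurs exactly once in the sections of $\cC_d$. These sections embed in the sections of a line bundle on the open orbit, so no character occurs twice. The determinants on the graded pieces generate the characters of the finite stabilizer, so there is a semi-invariant section on the open orbit. The product of the determinants of the maps $\xi^{2i}:C(d)_{p+i}\to C(d)_{p-i}$, for $0<i<|d_p|$, is a non-zero semi-invariant vanishing off that orbit. Multiplying the section by a high power of it proves the claim. The Fourier transform changes the module of sections only by a character, so the claim also holds for $\fF\cC_d$.

Extend this character to a character $\lambda$ of $K$. Using the determinant in a degree where $C(d)$ vanishes, we can arrange that $\lambda$ is $\chi$ on $\mu_2$. Let $f(x)=\frac1m\on{tr}x^m$, so that $\fg_1^\circ=\{f\neq0\}$. The $\lambda$-semi-invariant sections of $\fF\cC_d\boxtimes\chi$ on $\fg_1^\circ$ form a free module $\bC[f^{\pm1}]\varphi$, with $\varphi$ homogeneous. Those of $\cF$ form $\varphi\otimes\Gamma$, where $\Gamma$ is the regular connection on $\bC^*$ attached to $\cL_\chi$.

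Let $\Delta$ be the constant coefficient operator with symbol $\frac1m\on{tr}\xi^m$. It preserves semi-invariants, so by the Leibniz rule it acts on $\Gamma$ as an ordinary differential operator. Its leading term is $f^{m-1}\partial_f^m$, because $df=x^{m-1}$. By homogeneity the operator is $f^{-1}b(f\partial_f)$, with $b$ monic of degree $m$.

The Fourier transform of $\cF$ has nilpotent support, so $\Delta$ is locally nilpotent on the global sections of $\cF$. Fix $c\in\bC$. For a large integer $N$, the generalized eigenspace of $f\partial_f$ on $\Gamma$ for $c+N$ comes from global sections. It is therefore killed by $f^n\Delta^n=\prod_{0\leq i<n}b(f\partial_f-i)$ for some $n$. So the size of its Jordan blocks is at most the number of roots of $b$ in $c+\bZ$. Summing over $c\in\bC/\bZ$ proves the lemma.
\end{proof}

By Proposition \ref{hecke}, it remains to show that $\fm$ is admissible whenever $\cA(d,\fm)$ is a character sheaf. Put $\ell_\sigma=m/2-d\cdot\sigma$. These are non-negative integers, and $\ell_\sigma+\ell_{-\sigma}=m$.

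If \eqref{adm} fails, then (H3) gives a Jordan block of $X_1$ of size greater than $\ell_\sigma$, for some letter $\sigma$. On the other hand, $\ell_{-\sigma}$ copies of $(-\sigma,1)$ form an admissible multisegment. By part (1) and (H3), it gives a character sheaf with a Jordan block of size $\ell_{-\sigma}$ for the letter $-\sigma$. We omit this sheaf if $\ell_{-\sigma}=0$. Apply $\bigoplus_uE_u$ to both sheaves until one eigenvalue remains, and take the direct sum. The result contradicts Lemma \ref{bfunction}. This completes the proof of Theorem \ref{main}. \qed

\section{Examples and the conjectures of Chen, Vilonen and Xue}\label{examples}

In this section we specialize Theorem \ref{main}, first to stable gradings and then to symmetric matrices.

\subsection{Stable gradings}
A grading is stable if $\fg_1$ has a closed orbit with finite stabilizer. In our setting this means that $V=C(d)+r\delta$ for a core with $|d_0|,|d_h|\leq1$. By the classification in \cite{RLYG}, these spaces give the stable gradings listed in the introduction. In this case $\fg_1(C(d))=0$. The characters of the finite group $K(C(d))$ are exactly the $\cC_{d'}$, where $d'$ is obtained by changing the signs of integer coordinates of $d$. We deduce the following.

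\begin{cor}\label{stable}
For a stable $V$, the thick nilpotent orbital complexes are exactly the $\IC(\cO,\eps)$ given by \eqref{ranks} and \eqref{signs}. Here $d$ runs over the cores with $V=C(d)+r\delta$, and $\fm$ runs over the admissible multisegments of total length $r$. These complexes are pairwise non-isomorphic, and their Fourier transforms are the $\cA(d,\fm)$.
\end{cor}

\subsection{Symplectic examples}
Let $m$ be even and $d=(\frac12,\frac12)$. Then $\fg=\mathfrak{sp}_{mr}$ and $\kappa=(-,-)$.

Take $r=1$ and $m\geq4$, which is the Coxeter grading. The segment $((-,-),1)$ gives the zero orbit and the constant sheaf. The segment $((+,+),1)$ gives the walk through $(1,1)$, $(\frac12,\frac12)$ and $(0,0)$. The Jordan type is $2^21^{m-4}$, and both signs are $-$. This can be seen directly. The space $\fg_{-1}$ is a sum of root lines, and the orbital complex is the square root of the product of the two long root coordinates, supported on the plane that they span. Its Fourier transform is generically $\omega_0\omega_h$.

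Take $m=4$ and $r=3$, and let $\fm$ consist of three copies of $((-,-),1)$. Then $\cL_\fm$ is an irreducible principal series module, of rank $6$. The walk passes through
\[
(0,0),\quad(-\tfrac12,-\tfrac12),\quad(-1,-1),\quad(-\tfrac12,-\tfrac12),\quad(0,0).
\]
The ranks of $\xi,\xi^2,\xi^3,\xi^4$ are $8,4,2,0$. So the orbit in $\mathfrak{sp}_{12}$ has Jordan type $4^22^2$, with one block of each length at each pole. The signs are $\eps_p(4)=+$ and $\eps_p(2)=-$.

\subsection{Symmetric matrices}
Let $m=1$, $0\in I_V$ and $r=N$. The only core is $d=(0,\frac12)$, and $\kappa=(+,-)$. An admissible multisegment is a pair of partitions $\mu^+,\mu^-$ with distinct parts. The $a$-th part of $\mu^\chi$ has the direction $(-1)^{a-1}(\chi,-1)$. The module $D_\chi$ is the simple module $D^{\mu^\chi}$ of the finite Hecke algebra at $q=-1$; see \cite{AJL}. Along the walk all the spaces $C(d^j)$ vanish, and each gain equals the length of the segment. So the columns of the Jordan type are the parts of $\mu^+$ and $\mu^-$.

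Let $N$ be odd. We use the local systems $E^N_{ij}$ of \cite[\S4]{CVX}, where $0\leq j<i\leq\frac{N-1}2$. We also use the local systems $\cE^1,\cE^2,\cE^3$ of \cite[\S6]{CVX}. In our notation they are given by
\[
\big(\eps_0(1)\eps_0(3),\ \eps_h(2)\big)=(-,+),\quad(-,-),\quad(+,-),
\]
where an entry is omitted if it involves a length that does not occur.

\begin{cor}\label{conj}
The Fourier transform of $\IC(\fg_1,E^N_{ij})$ is $\IC(\cO,\cE)$, where the Jordan type of $\cO$ has the columns $2i-j$, $j$ and $N-2i$. For even $j$ the local system $\cE$ is trivial. For odd $j$,
\[
\cE=\begin{cases}\cE^1&\text{if }N-2i\leq j,\\ \cE^2&\text{if }j<N-2i<2i-j,\\ \cE^3&\text{if }2i-j\leq N-2i.\end{cases}
\]
Thus Conjectures 6.1 and 6.3 of \cite{CVX} hold.
\end{cor}
\begin{proof}
By \cite[Theorem 5.1]{CVX}, $\IC(\fg_1,E^N_{ij})$ is a character sheaf. Extend it constantly along the scalar matrices, and let $-1\in O(N)$ act by $-1$. By Proposition \ref{hecke} its local system is some $\cL(D_+,D_-)$. Simple Hecke modules are determined by their weights, and hence by the action of the pure braids. So the definition of $E^N_{ij}$ shows that $D_-$ is the trivial module on $N-2i$ points, and that $D_+$ is the primitive part of $\wedge^jH^1$ of the hyperelliptic curve branched at the other $2i$ points.

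This primitive part is the only composition factor of the $j$-th exterior power of the reduced Burau module that does not occur in a lower exterior power. These exterior powers are the hook Specht modules. By James's regularization theorem \cite{J}, the new factor is $D^{(2i-j,j)}$. Hence $\mu^+=(2i-j,j)$ and $\mu^-=(N-2i)$, which gives the orbit.

The parts $2i-j$, $j$ and $N-2i$ have the directions $(+,-)$, $(-,+)$ and $(-,-)$. By \eqref{signs},
\[
\eps_0(1)=\sigma_{1,0}(-1)^{r_2+r_3},\qquad \eps_h(2)=\sigma_{2,h}(-1)^{1+r_3},\qquad \eps_0(3)=\sigma_{3,0},
\]
where $r_3=0$ if $j=0$. Put $z=(-1)^j$. According as $N-2i$ comes third, second or first in the walk, the pair $(\eps_0(1)\eps_0(3),\eps_h(2))$ equals $(z,1)$, $(z,z)$ or $(1,z)$. This is the assertion.
\end{proof}

\end{document}
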